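\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newcommand{\parahead}[1]{\bigskip\noindent\textbf{#1.}}
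\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Total variation flow of non-divergence type in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve boundary value problems for the very singular equation
$u_t+F(\nabla u,\divo\partial W(\nabla u))=0$ in any dimension. For $W(p)=|p|$, the periodic well-posedness theorem of Giga, Giga and Po\v{z}\'ar holds under the Neumann condition in every bounded convex domain, and it fails in every smooth nonconvex one. An Osgood-type condition on $F$ restores it in all smooth domains. In strictly convex domains the density $W$ may be any convex function with a strict minimum at the origin, crystalline densities included. We also prove a comparison principle for the Dirichlet problem in arbitrary bounded domains, and existence under a Serrin-type condition.
\end{abstract}

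\section{Introduction}

This paper concerns parabolic equations whose diffusion is singular enough to create facets. The speed of a facet depends on its whole shape. When a facet reaches the boundary of the domain, the boundary condition therefore affects the speed at all of its points, and it cannot be treated by local arguments alone.

Let $\Omega\subset\Rn$ be a bounded domain with outer unit normal $\nu$. We study
\begin{equation}\label{eq}
u_t+F\bigl(\nabla u,\divo\partial W(\nabla u)\bigr)=0\quad\text{in }\Omega\times(0,\infty),
\qquad u(\cdot,0)=u_0\in C(\cl\Omega),
\end{equation}
with either the Neumann or the Dirichlet condition, formally
\begin{align}
\partial W(\nabla u)\cdot\nu&\ni0&&\text{on }\partial\Omega\times(0,\infty),\label{neu}\\
u&=u_0&&\text{on }\partial\Omega\times(0,\infty).\label{dir}
\end{align}
Two assumptions are in force throughout:
\begin{itemize}
\item $F:\Rn\times\R\to\R$ is continuous, and nonincreasing in its second variable;
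\item $W:\Rn\to\R$ is convex, and $W(p)>W(0)=0$ for $p\ne0$.
\end{itemize}
The choice $W(p)=|p|$, $F(p,\xi)=-\xi$ gives the total variation flow. The basic example without divergence structure is the crystalline motion of a graph,
\begin{equation}\label{graph}
u_t=\sqrt{1+|\nabla u|^2}\,\Bigl(\divo\frac{\nabla u}{|\nabla u|}+c\Bigr),\qquad c\in\R .
\end{equation}

M.-H.~Giga, Y.~Giga and Po\v{z}\'ar \cite{GGP} proved that \eqref{eq} with $W(p)=|p|$ is well-posed on the torus for every $F$, and that the Lipschitz constant of the solution does not increase. They left the Neumann and Dirichlet problems open.

\parahead{Main results}
Viscosity solutions are defined in Section~\ref{sec:visc}. Smooth means $C^\infty$. A convex domain is \emph{strictly convex} if its boundary contains no segment.

\begin{theorem}[Neumann problem, convex domains]\label{thA}
Let $\Omega$ be convex, with no regularity assumed. Suppose that $W$ is not constant on any segment, or that $\Omega$ is strictly convex. Then for every $F$ and $u_0$ the problem \eqref{eq}, \eqref{neu} has a unique viscosity solution $u\in C(\cl\Omega\times[0,\infty))$. If $u_0$ is Lipschitz, then so is $u(\cdot,t)$, and
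\[
\|W(\nabla u(\cdot,t))\|_\infty\le\|W(\nabla u_0)\|_\infty\qquad\text{for }t\ge0 .
\]
Moreover, $u$ is the locally uniform limit of the solutions of every regularization of $(W,\Omega)$ in the sense of Section~\ref{sec:energy}.
\end{theorem}

For $W(p)=|p|$ this gives the full conclusion of the main theorem of \cite{GGP} in every bounded convex domain. To treat other domains, define for $\alpha<\beta$ and $r>0$
\[
N_{\alpha,\beta}(r):=\inf\bigl\{|p| : F(p,\xi)\le\alpha,\ F(q,\xi-r)\ge\beta,\ |q-p|\le r|p|\ \text{ for some }q,\xi\bigr\},
\]
with $\inf\emptyset=\infty$. This function is nonincreasing in $r$. Our condition is
\begin{equation}\label{osgood}
\int_0^1N_{\alpha,\beta}(r)\,dr=\infty\qquad\text{for all }\alpha<\beta .
\end{equation}

\begin{theorem}[Neumann problem, smooth domains]\label{thB}
Let $\Omega$ be smooth, let $W(p)=|p|$, and assume \eqref{osgood}. Then for every $u_0$ the problem \eqref{eq}, \eqref{neu} has a unique viscosity solution $u\in C(\cl\Omega\times[0,\infty))$. It is the locally uniform limit of the solutions of the problems regularized by \eqref{std}.
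\end{theorem}

Condition \eqref{osgood} holds if $F$ is independent of $p$ or globally Lipschitz. It also holds for
\begin{equation}\label{mob}
F(p,\xi)=-\mu(|p|)(\xi+c),\qquad \mu\in C^1([0,\infty)),\quad\mu>0,\quad 0\le s\mu'(s)\le C\mu(s),
\end{equation}
provided that $\int_0^\infty ds/\mu(s)=\infty$; see Example~\ref{ex:osgood}. In particular, the Neumann problem for \eqref{graph} is well-posed in every smooth bounded domain.

Below, $H$ is the sum of the principal curvatures of $\partial\Omega$, positive for a ball.

\begin{theorem}[Dirichlet problem]\label{thC}
For arbitrary $\Omega$, $W$, $F$ and $u_0$, the problem \eqref{eq}, \eqref{dir} has at most one viscosity solution $u\in C(\cl\Omega\times[0,\infty))$. A solution exists in each of the following cases:
\begin{enumerate}
\item $\Omega$ is strictly convex and $F(\cdot,0)=0$;
\item $W(p)=|p|$, $\Omega$ is smooth, and $F(\cdot,\kappa)\le0\le F(\cdot,-\kappa)$ for some $0\le\kappa<\min_{\partial\Omega}H$.
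\end{enumerate}
\end{theorem}

For \eqref{graph}, case (b) reads $H>|c|$. One might hope for well-posedness with no restriction on $\Omega$, $W$ or $F$. The next theorem shows that this is false. In its statement, ``no continuous solution'' means that on no time interval does a continuous function with the given data pass even the usual tests with smooth functions (Definition~\ref{def:conv}). The failure is thus independent of how facets are treated.

\begin{theorem}[Sharpness]\label{thD}
Let $n\ge2$. In each of the cases \textup{(a)--(d)} there is $u_0\in C(\cl\Omega)$ for which the problem has no continuous solution.
\begin{enumerate}
\item The Neumann problem in any smooth nonconvex domain, with $W(p)=|p|$ and $F(p,\xi)=|p|^4\,e\cdot p-\xi$ for a suitable unit vector $e$.
\item The Neumann problem in a suitable smooth domain, with $W(p)=|p|$ and any $F$ of the form \eqref{mob} with $c=0$ and $\int_0^\infty ds/\mu(s)<\infty$.
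\item The Neumann problem in a suitable smooth planar domain, with $W(p)=\max(|p_1|,|p_2|)$ and $F(p,\xi)=p_2-\xi$.
\item The Dirichlet problem for \eqref{graph} in any smooth domain with $\min_{\partial\Omega}H<|c|$.
\end{enumerate}
Furthermore, for $W(p)=\max(|p_1|,|p_2|)$ there are a smooth convex planar domain, data $F$ and $u_0$, and two regularizations whose solutions have no common limit.
\end{theorem}

Hence, for $W(p)=|p|$, a smooth domain admits well-posedness of the Neumann problem for all $F$ if and only if it is convex. Likewise, with $\mu$ as in \eqref{mob}, the Neumann problem for $u_t=\mu(|\nabla u|)\divo(\nabla u/|\nabla u|)$ is well-posed in all smooth domains if and only if $\int_0^\infty ds/\mu=\infty$.

We do not classify the pairs $(W,\Omega)$ in which both have flat parts, and we do not treat solutions that detach from their Dirichlet data.

\parahead{Viscosity solutions}
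The proofs in \cite{GGP} translate facets in all directions, which is impossible at a boundary. Our test functions are built from solutions of the Neumann resolvent problem, and the comparison proofs use one such solution for the subsolution and the supersolution together.

In a convex domain we take an inf-convolution of this solution with a kernel adapted to $W$ and $\Omega$. The kernel identifies the slope at a contact point and respects the boundary condition. This slope may vary along the contact set, and we compensate by a forcing term in the resolvent problem. In a nonconvex domain we use a dichotomy. Either the contact is flat and takes place at a single point $x=y$, or the slope is nonzero and \eqref{osgood} controls the error caused by the boundary.

\parahead{Literature overview}
The viscosity theory of very singular equations began in one dimension \cite{GG}. The theorem of \cite{GGP} was extended to smooth anisotropies in \cite{GGP2}, to purely crystalline ones in \cite{GP1,GP2}, and to nonuniform forcing in \cite{GP3}. For geometric flows that are linear in the curvature, arbitrary anisotropies are covered by \cite{CMP,CMNP}. These higher dimensional results are set on the torus or in the whole space.

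Boundary value problems are well understood for gradient flows \cite{ACM,Moll}. They have also been studied for singular equations that remain local, such as the level set mean curvature flow; see \cite{GS,Sato,Barles,IS} for Neumann conditions and \cite{SZ} for the Dirichlet condition. We know of no earlier treatment of boundary conditions for the nonlocal, non-divergence equation \eqref{eq} with $n\ge2$. Gradient growth as $t\to\infty$ in a nonconvex domain was found for a forced level set flow in \cite{JKMT}. The condition in Theorem~\ref{thC}(b) is modeled on that of Serrin \cite{Serrin}.

Several of our tools are borrowed. Perturbing test functions through regularized resolvents comes from \cite{GGP} and goes back to Evans \cite{Evans}. The splitting into a flat and a non-flat case, and the use of convex conjugates as barriers, also follow \cite{GG,GGP}. Testing with the graph of an operator, and requiring the inequality at only one maximum point, is in the spirit of Feng and Kurtz \cite{FK}. Two-point estimates with a dual norm in convex domains appear in \cite{AC,Mercier}, and weighted distances like that of Lemma~\ref{le:dist} are familiar from \cite{GS,Barles}. Proposition~\ref{pr:res} is close to results of Mercier \cite{Mercier} and Porretta \cite{Porretta}. We prove it because we need estimates that are uniform in the regularization.

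\parahead{Outline of the paper}
Section~\ref{sec:curv} studies the resolvent problem, and Section~\ref{sec:visc} defines solutions. Comparison is proved in Section~\ref{sec:comp}, and Section~\ref{sec:exist} completes the proofs of Theorems~\ref{thA}--\ref{thC}. Theorem~\ref{thD} is proved in Section~\ref{sec:counter}.

\section{Nonlocal curvature}\label{sec:curv}

We treat three settings in parallel:
\begin{itemize}
\item[(A)] the Neumann problem under the hypotheses of Theorem~\ref{thA};
\item[(B)] the Neumann problem under the hypotheses of Theorem~\ref{thB};
\item[(C)] the Dirichlet problem in an arbitrary bounded domain.
\end{itemize}
Test functions will live on a domain $D$. We put $D=\Omega$ in (A) and (B). In (C), $D$ is a fixed open ball containing $\cl\Omega$. Lipschitz functions on $\cl D$ are extended to $\Rn$ with the same Lipschitz constant when needed.

\subsection{The energy and its regularization}\label{sec:energy}

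Let $E(w):=\int_DW(\nabla w)\,dx$.

\begin{definition}
A pair $(\phi,h)$ of Lipschitz functions on $\cl D$ is \emph{admissible} if
\[
E(w)\ge E(\phi)-\int_Dh\,(w-\phi)\,dx\qquad\text{for all }w\in\Lip(\cl D).
\]
\end{definition}

This is the weak form of $h\in\divo\partial W(\nabla\phi)$ with the condition \eqref{neu} on $\partial D$. We regard $h$ as a nonlocal curvature of $\phi$.

A \emph{regularization} is a sequence $(W_m,\Omega_m)$ with the following properties. The functions $W_m$ are smooth, $W_m\ge W_m(0)=0$, $c_m^{-1}I\le\nabla^2W_m\le c_mI$ for some $c_m>0$, and $W_m\to W$ locally uniformly. In (A), the $\Omega_m\supset\Omega$ are smooth bounded convex domains converging to $\Omega$ in the Hausdorff distance. In (B) and (C), $\Omega_m=\Omega$. In (B) we always use the densities of \cite{GGP}, up to a constant:
\begin{equation}\label{std}
W_m(p)=(|p|^2+m^{-2})^{1/2}-m^{-1}+m^{-1}|p|^2 .
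\end{equation}
Suitable $W_m$ exist for every $W$: mollify a Moreau envelope of $W$, add $|p|^2/m$, and translate the lowest point of the graph to the origin.

We put $D_m=\Omega_m$ in (A) and (B), and $D_m=D$ in (C). With $\nu_m$ the outer unit normal of $D_m$, we write
\[
L_m\phi:=\tr\bigl(\nabla^2W_m(\nabla\phi)\nabla^2\phi\bigr),\qquad
B_m(x,p):=\nabla W_m(p)\cdot\nu_m(x).
\]
Note that $s\mapsto B_m(x,p+s\nu_m(x))$ is strictly increasing.

\subsection{Two-point lemmas}

Suppose first that $D_m$ is convex. We call $\psi\in C^2(\Rn)$ \emph{$m$-compatible} if
\begin{equation}\label{compat}
\sign B_m\bigl(z,\nabla\psi(x-y)\bigr)=\sign\bigl((x-y)\cdot\nu_m(z)\bigr)
\quad\text{for }x,y\in\cl D_m,\ z\in\{x,y\}\cap\partial D_m .
\end{equation}
By convexity this sign is nonnegative for $z=x$ and nonpositive for $z=y$. The convex conjugate $\psi=(\la W_m)^*$, $\la>0$, is $m$-compatible, because $\la\nabla W_m(\nabla\psi(z))=z$.

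\begin{lemma}\label{le:contact}
Let $D_m$ be convex and $\psi$ be $m$-compatible. Let $\phi\in C^2(\cl D_m)$ satisfy $B_m(\cdot,\nabla\phi)=0$ on $\partial D_m$. Suppose that $\hat x\in\cl D_m$ and that $\hat y$ minimizes $\phi(y)+\psi(\hat x-y)$ over $\cl D_m$. Put $p=\nabla\psi(\hat x-\hat y)$.

Then $\nabla\phi(\hat y)=p$. Moreover, there is a smooth map $Y$ with $Y(\hat x)=\hat y$ and $Y(x)\in\cl D_m$ for $x\in\cl D_m$ near $\hat x$, such that $\chi(x):=\phi(Y(x))+\psi(x-Y(x))$ satisfies
\[
\nabla\chi(\hat x)=p,\qquad\nabla^2\chi(\hat x)=\nabla^2\phi(\hat y).
\]
\end{lemma}

\begin{proof}
If $\hat y\in D_m$, take $Y(x)=\hat y+x-\hat x$. Otherwise let $\nu=\nu_m(\hat y)$. Minimality gives $p=\nabla\phi(\hat y)+s\nu$ with $s\ge0$, whereas $B_m(\hat y,p)\le0$ by \eqref{compat}. Hence $s=0$ and $B_m(\hat y,p)=0$. By \eqref{compat} again, $(\hat x-\hat y)\cdot\nu=0$. Thus $z:=x-\hat x$ satisfies $z\cdot\nu\le0$ for all $x\in\cl D_m$.

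Let $R$ be the radius of a ball in $D_m$ tangent to $\partial D_m$ at $\hat y$. For $|z|\le R$ the point $Y(x):=\hat y+z-|z|^2\nu/R$ lies in the closure of that ball. In the Taylor expansion of $\chi$ the two terms $\mp|z|^2\,p\cdot\nu/R$ cancel, and we obtain
$\chi(x)=\chi(\hat x)+p\cdot z+\frac12\nabla^2\phi(\hat y)z\cdot z+o(|z|^2)$.
\end{proof}

In a nonconvex domain we modify the distance.

\begin{lemma}\label{le:dist}
In setting \textup{(B)} there are constants $r_0>0$, $C_0\ge1$ and a function $d(x,y)$, smooth for $x\neq y$, with $C_0^{-1}|x-y|\le d\le C_0|x-y|$ on $\cl\Omega\times\cl\Omega$ and with the following properties. Let $x,y\in\cl\Omega$, $0<d=d(x,y)\le r_0$ and $\ell>0$, and put $p=\ell\nabla_xd$, $q=-\ell\nabla_yd$.
\begin{enumerate}
\item We have $0<|p|\le C_0\ell$ and $|p-q|\le C_0d|p|\le|p|/2$. If $x\in\partial\Omega$, then $p\cdot\nu(x)>0$. If $y\in\partial\Omega$, then $q\cdot\nu(y)<0$.
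\item If symmetric matrices $X,Y$ satisfy $\diag(X,-Y)\le\ell(\nabla^2d+d\,I)$, then for all $m$
\[
\tr(\nabla^2W_m(p)X)-\tr(\nabla^2W_m(q)Y)\le C_0d\,(1+\ell).
\]
\item If that matrix inequality holds on the orthogonal complement of $\nabla d\in\R^{2n}$, then
\[
\tr(\nabla^2W(p)X)-\tr(\nabla^2W(q)Y)\le C_0d .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $\rho$ with $\nabla\rho=\nu$ on $\partial\Omega$. Choose $K$ with $(x-y)\cdot\nu(x)>-K|x-y|^2$ for $x\in\partial\Omega$ and $y\in\cl\Omega\setminus\{x\}$. Put
\[
d(x,y)=|x-y|\,e^{K(\rho(x)+\rho(y))}.
\]
Direct differentiation gives (a) and $|p|\ge\ell/C$ for small $d$. It also gives
\[
(\nabla^2d+d\,I)(v,w)\cdot(v,w)\le Cd^{-1}|v-w|^2+Cd\,(|v|^2+|w|^2).
\]

Write $W_\infty=W$ and $s=(|p|^2+m^{-2})^{1/2}$ for $1\le m\le\infty$. The matrix $\nabla^2W_m(p)$ has the eigenvalue $s^{-1}+2/m$ on $p^\perp$ and the eigenvalue $m^{-2}s^{-3}+2/m$ on $\R p$. Each eigenvalue $\Lambda$ satisfies $\Lambda\le|p|^{-1}+2/m$ and $|p||\nabla\Lambda|\le3\Lambda$. So the square root $R(p)$ of this matrix satisfies
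\[
|R(p)|+|p||\nabla R(p)|\le C(|p|^{-1}+m^{-1})^{1/2}.
\]
Apply the matrix inequality to $(v,w)=(R(p)e_i,R(q)e_i)$ and sum over $i$. By (a), the difference of the traces is at most $C\ell d\,(|p|^{-1}+m^{-1})\le Cd\,(1+\ell/m)$. For $m=\infty$ these vectors are orthogonal to $\nabla d$. This proves (b) and (c).
\end{proof}

\subsection{Resolvent equation}

For Lipschitz $f$ and $a>0$, let $f_{a,m}$ be the minimizer of $\int_{D_m}\bigl(W_m(\nabla w)+\frac1{2a}(w-f)^2\bigr)dx$ in $H^1(D_m)$. By truncation it lies between the minimum and the maximum of $f$ on $\cl D_m$. It is a bounded weak solution of
\begin{equation}\label{res}
L_mf_{a,m}=\frac{f_{a,m}-f}{a}\quad\text{in }D_m,\qquad B_m(\cdot,\nabla f_{a,m})=0\quad\text{on }\partial D_m .
\end{equation}
This is a uniformly elliptic conormal problem in a smooth domain. Hence $f_{a,m}\in C^{1,\alpha}(\cl D_m)$ by \cite{Lieb}, and then $f_{a,m}\in C^{2,\alpha}(\cl D_m)$ by Schauder theory; see also \cite[Chapter~10]{LU}.

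\begin{proposition}\label{pr:res}
There is $a_0>0$ such that the following holds for $0<a\le a_0$.
\begin{enumerate}
\item $\Lip f_{a,m}$ is bounded in terms of $\Lip f$, uniformly in $a$ and $m$. In setting \textup{(B)}, $\Lip f_{a,m}\le C(\Lip f+a)$.
\item $\max_{\cl D_m}|f_{a,m}-f|\to0$ as $a\to0$, uniformly in $m$ and in $f$ with $\Lip f$ bounded.
\item As $m\to\infty$, $f_{a,m}$ converges uniformly on $\cl D$ to a function $J_af$. This is the unique Lipschitz function $\phi$ for which $(\phi,(\phi-f)/a)$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\phi=f_{a,m}$ and $L=\Lip f$.

(a) Consider (A) and (C). Let $\psi=(\la W_m)^*$, and let $(\hat x,\hat y)$ maximize $\phi(x)-\phi(y)-\psi(x-y)$. With $p$ and $\chi$ from Lemma~\ref{le:contact}, $\phi-\chi$ has a local maximum at $\hat x$ relative to $\cl D_m$. If $\hat x\in\partial D_m$, then $\nabla\phi(\hat x)=p+s\nu_m(\hat x)$ with $s\ge0$, and $B_m(\hat x,p)\ge0$ forces $s=0$. In all cases, therefore, $\nabla\phi(\hat x)=\nabla\phi(\hat y)$ and $\nabla^2\phi(\hat x)\le\nabla^2\phi(\hat y)$; a half-space of directions suffices for the latter. By \eqref{res}, $\phi(\hat x)-\phi(\hat y)\le f(\hat x)-f(\hat y)$.

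Let $k=\sup_m\max_{|p|\le L}W_m(p)$. Since $L|z|\le\psi(z)+\la k$, it follows that
\[
\phi(x)-\phi(y)\le(\la W_m)^*(x-y)+\la k\qquad\text{for all }x,y\in\cl D_m,\ \la>0 .
\]
With $c=\inf_m\min_{|p|=1}W_m(p)>0$ we have $W_m(p)\ge c(|p|-1)$. The choice $\la=|x-y|/c$ gives $\Lip\phi\le1+k/c$.

In (B), let $a_0=1/(2C_0)$ and $\ell=2C_0(L+a)+L\diam\Omega/r_0$. Suppose that $\phi(x)-\phi(y)-\ell d(x,y)$ has a positive maximum. At a maximum point $0<d\le r_0$, since the oscillation of $\phi$ is at most $L\diam\Omega$. Both $x$ and $y$ are interior, by Lemma~\ref{le:dist}(a) and $\nabla\phi\cdot\nu=0$. Lemma~\ref{le:dist}(b) and \eqref{res} yield
\[
\ell d<\phi(x)-\phi(y)\le C_0Ld+aC_0d\,(1+\ell),
\]
contrary to the choice of $\ell$. Hence $\Lip\phi\le C_0\ell$.

(b) Using $f$ as a competitor, we get $\|\phi-f\|_{L^2(D_m)}^2\le C(L)a$. The claim follows from (a), because $|B_r(x)\cap D_m|\ge cr^n$ for $x\in\cl D_m$ and $r\le1$, uniformly in $m$.

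(c) By (a), every subsequence has a further subsequence that converges uniformly on $\cl D$. We have $W_m\to W$ locally uniformly and $|D_m\setminus D|\to0$, and $E$ is weakly lower semicontinuous. So the limit minimizes $E(w)+\frac1{2a}\|w-f\|^2_{L^2(D)}$ among Lipschitz functions. The minimizer is unique by strict convexity. By convexity of $E$, minimality is equivalent to the stated admissibility.
\end{proof}

If $(\phi,h)$ is admissible, then $\phi=J_a(\phi-ah)$. The functions $\phi_m:=(\phi-ah)_{a,m}\in C^2(\cl D_m)$ therefore satisfy
\begin{equation}\label{approx}
B_m(\cdot,\nabla\phi_m)=0\ \text{ on }\partial D_m,\qquad
\max_{\cl D_m}\bigl(|\phi_m-\phi|+|L_m\phi_m-h|\bigr)\to0 .
\end{equation}

\section{Viscosity solutions}\label{sec:visc}

Fix $T<\infty$ and let $Q=\cl\Omega\times[0,T)$. Let $\Sigma\subset Q$ be the set on which $u=u_0$ is prescribed. It is $\cl\Omega\times\{0\}$ for the Neumann problem, and it includes $\partial\Omega\times[0,T)$ as well for the Dirichlet problem. Neighborhoods and local extrema are relative to $Q$. Subsolutions are always bounded and upper semicontinuous.

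We state the tests for subsolutions. A function $v$ passes the corresponding test for supersolutions if $-v$ passes the stated test with $W(-p)$ and $-F(-p,-\xi)$ in place of $W(p)$ and $F(p,\xi)$.

\begin{definition}\label{def:conv}
Let $\Omega$ be smooth in the case of the Neumann problem. A function $u$ passes the \emph{conventional test} if
\[
\vp_t+F\bigl(p,\tr(\nabla^2W(p)\nabla^2\vp)\bigr)\le0\qquad\text{at }(\hat x,\hat t)
\]
whenever $\vp\in C^2$, $u-\vp$ has a local maximum at $(\hat x,\hat t)\in Q\setminus\Sigma$, $W$ is $C^2$ near $p=\nabla\vp(\hat x,\hat t)$, and either $\hat x\in\Omega$ or $\nabla W(p)\cdot\nu(\hat x)>0$.
\end{definition}

With $(W_m,\Omega_m)$ in place of $(W,\Omega)$, this is the usual definition \cite{CIL} of a subsolution of the \emph{regularized problem}.

\begin{remark}\label{re:nonstrict}
For the regularized problem, and for $W(p)=|p|$, the inequality also holds when $\nabla W(p)\cdot\nu(\hat x)=0$. To see this, make the maximum strict by a quartic term. Then add $\delta\rho$ to $\vp$, where $\rho=0$ and $\nabla\rho=\nu$ on the boundary. As $\delta\downarrow0$ the new maximum points tend to $(\hat x,\hat t)$. Each of them is either interior or equal to $(\hat x,\hat t)$, where the boundary inequality has become strict.
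\end{remark}

\begin{definition}\label{def:kernel}
In settings (A) and (C), a \emph{kernel with parameter $\la>0$} is the conjugate $\psi=G^*$ of a strictly convex function
\[
G(p)=\la\bigl(W(p)+W(p)^2\bigr)+j(|p|),
\]
where $j\in C^1([0,\infty))$ is convex and $j(0)=j'(0)=0$. We require that either $j=0$, or
\begin{equation}\label{kernel}
(x-y)\cdot\nu>j'(|p|)\qquad\text{whenever }p\ne0\text{ and }|x-y|\ge\la W(p)/|p|,
\end{equation}
for all $x\in\partial D$, all outer unit normals $\nu$ of $D$ at $x$, and all $y\in\cl D$.
\end{definition}

Since $G$ is strictly convex and superlinear, $\psi$ is convex and $C^1$ on $\Rn$. Also $\psi\ge\psi(0)=0$.

\begin{lemma}\label{le:kernel}
For all $\la>0$ and $\e\in(0,1)$ there is a kernel with parameter $\la$ and $j'\le\e$.
\end{lemma}

\begin{proof}
If $W+W^2$ is affine on a segment, then so are the convex functions $W$ and $W^2$, and $W$ is constant there. So $j=0$ works if $W$ is not constant on any segment.

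Otherwise $D$ is strictly convex. Let $\omega(r)$ be the infimum of $(x-y)\cdot\nu$ over all $x,\nu,y$ as above with $|x-y|\ge\la\min_{|p|=r}W(p)/r$, truncated at $1$. It is nondecreasing by convexity of $W$, and positive by compactness. Take $j'(r)=\e\int_0^r\omega(s)e^{-s}\,ds<\omega(r)$. Then $j(|p|)$ is strictly convex.
\end{proof}

\begin{definition}[Viscosity solutions]\label{def:visc}
In settings (A) and (C), $u$ is a \emph{viscosity subsolution} if it passes the following test.
\begin{itemize}
\item[] (\emph{Kernel test}) Let $\psi$ be a kernel with parameter $\la$, $(\phi,h)$ an admissible pair, $I\subset(0,T)$ a compact interval, and $g\in C^2(I)$. Suppose that no maximum point of
\begin{equation}\label{triple}
u(x,t)-\psi(x-w)-\phi(w)-g(t),\qquad(x,w,t)\in\cl\Omega\times\cl D\times I,
\end{equation}
has $t\in\partial I$ or $(x,t)\in\Sigma$. Then at least one maximum point satisfies
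\[
g'(t)+F\bigl(\nabla\psi(x-w),\min\{h(w),n/\la\}\bigr)\le0 .
\]
\end{itemize}
In setting (B), $u$ is a \emph{viscosity subsolution} if it passes the conventional test and the following one.
\begin{itemize}
\item[] (\emph{Faceted test}) Let $(\phi,h)$ be an admissible pair, and let $g$ be $C^2$ near $\hat t\in(0,T)$. Suppose that $U=\{x:u(x,\hat t)\ge g(\hat t)\}$ is nonempty, and let $Z$ be the set of minimum points of $\phi|_U$. If $u\le g$ in a neighborhood of $Z\times\{\hat t\}$, then
\[
g'(\hat t)+F\bigl(0,\max_Zh\bigr)\le0 .
\]
\end{itemize}
A \emph{viscosity solution} is a continuous function that equals $u_0$ on $\Sigma$ and is a subsolution and a supersolution, for every $T$.
\end{definition}

Explicitly, the kernel test for a supersolution $v$ concerns the minima of $v(y,s)+\psi(w-y)-\phi(w)-g(s)$. Its conclusion is $g'(s)+F(\nabla\psi(w-y),\max\{h(w),-n/\la\})\ge0$.

\section{Comparison principle}\label{sec:comp}

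\begin{theorem}[Comparison]\label{th:comp}
In each of the settings \textup{(A), (B), (C)}, let $u$ be a viscosity subsolution and $v$ a viscosity supersolution. If $u\le v$ on $\Sigma$, then $u\le v$ in $Q$.
\end{theorem}

Both parts of the proof use the time penalty of \cite{GGP},
\[
S(t,s)=\frac{(t-s)^2}{2\sigma}+\frac\gamma{T-t}+\frac\gamma{T-s},\qquad\sigma,\gamma>0,
\]
which satisfies $S_t+S_s>0$.

\subsection{Convex domains and the Dirichlet problem}

We prove a two-point estimate, which will also give the Lipschitz bound.

\begin{proposition}\label{pr:two}
In settings \textup{(A)} and \textup{(C)}, let $u$ be a subsolution, $v$ a supersolution, and $\psi$ a kernel. Then the supremum of
\[
u(x,t)-v(y,t)-2\psi\Bigl(\frac{x-y}2\Bigr),\qquad x,y\in\cl\Omega,\quad0\le t<T,
\]
equals its supremum over the points with $(x,t)\in\Sigma$ or $(y,t)\in\Sigma$.
\end{proposition}

\begin{proof}
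Suppose not. Choose first $\gamma$ and then $\sigma$ small. By semicontinuity, every maximum point of
\[
\Phi(x,y,t,s)=u(x,t)-v(y,s)-2\psi\Bigl(\frac{x-y}2\Bigr)-S(t,s)
\]
then has $(x,t),(y,s)\notin\Sigma$. Fix one such point $(\hat x,\hat y,\hat t,\hat s)$, and let $M$ be the maximum. Put $\tau_1=S_t(\hat t,\hat s)$ and $\tau_2=-S_s(\hat t,\hat s)$, so that $\tau_1>\tau_2$.

Choose a compact interval $I\subset(0,T)$ with $\hat t,\hat s$ in its interior, and set
\[
g_1(t)=M+S(\hat t,\hat s)+\tau_1(t-\hat t)+A(t-\hat t)^2,\qquad
g_2(s)=\tau_2(s-\hat s)-A(s-\hat s)^2 .
\]
For large $A$ we have $M+S(t,s)\le g_1(t)-g_2(s)$ on $I\times I$, with equality only at $(\hat t,\hat s)$.

\emph{Step 1. The contact set.} Define Lipschitz functions on $\cl D$ by
\begin{align*}
U(w)&=\max_{(x,t)\in\cl\Omega\times I}\bigl[u(x,t)-\psi(x-w)-g_1(t)\bigr],\\
V(w)&=\min_{(y,s)\in\cl\Omega\times I}\bigl[v(y,s)+\psi(w-y)-g_2(s)\bigr].
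\end{align*}
Since $\psi(x-w)+\psi(w-y)\ge2\psi(\frac{x-y}2)$, we have $U\le V$. Equality holds at $\hat w=(\hat x+\hat y)/2$, which belongs to $\cl D$ by convexity. Let $K=\{U=V\}$.

Let $w\in K$, and let $(x,t)$ and $(y,s)$ be optimal for $U(w)$ and $V(w)$. Then all the preceding inequalities are equalities. Thus $(t,s)=(\hat t,\hat s)$, the point $(x,y,t,s)$ maximizes $\Phi$, and $w$ minimizes $\psi(x-\cdot)+\psi(\cdot-y)$ over all of $\Rn$. In particular $(x,t),(y,s)\notin\Sigma$, and
\[
\nabla\psi(x-w)=\nabla\psi(w-y)=:P(w).
\]
Since $x$ and $y$ were chosen independently, $P(w)$ depends on neither choice.

Now let $w_i\in\cl D$ tend to $w\in K$, and let $(x_i,t_i)$ be optimal for $U(w_i)$. By semicontinuity, every limit point of $(x_i,t_i)$ is optimal for $U(w)$. Therefore
\begin{equation}\label{closed}
t_i\to\hat t,\qquad\nabla\psi(x_i-w_i)\to P(w),\qquad(x_i,t_i)\notin\Sigma\ \text{ for large }i .
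\end{equation}
In particular, $P$ is continuous on $K$.

\emph{Step 2. Testing near $K$.} Let $f\ge U$ be a continuous function with $\emptyset\ne\{f=U\}\subset K$. Let $(\phi_i,h_i)$ be admissible pairs with $\phi_i\to f$ uniformly. The maximum points of $U-\phi_i$ accumulate only on $\{f=U\}$. By \eqref{closed}, the kernel test with $g=g_1$ applies for large $i$. Along a subsequence it provides maximum points $w_i$ of $U-\phi_i$ and vectors $p_i$ such that
\begin{equation}\label{tested}
w_i\to w\in\{f=U\},\quad p_i\to P(w),\quad
\limsup_{i\to\infty}F\bigl(p_i,\min\{h_i(w_i),n/\la\}\bigr)\le-\tau_1 .
\end{equation}
The symmetric statement holds for $V$.

\emph{Step 3. A forcing term.} Given $w\in K$, apply Step 2 to $f=U+|\cdot-w|$ and $\phi_i=J_{1/i}f$. Do the same for $V-|\cdot-w|$. By monotonicity of $F$,
\[
F(P(w),n/\la)\le-\tau_1<-\tau_2\le F(P(w),-n/\la).
\]
So the set of $\xi$ with $-\tau_1<F(P(w),\xi)<-\tau_2$ is a nonempty interval. Each such $\xi$ also serves for all nearby points of $K$. A partition of unity gives a smooth function $\kappa$ on $\Rn$ with
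\begin{equation}\label{between}
-\tau_1<F(P(w),\kappa(w))<-\tau_2\qquad\text{for all }w\in K .
\end{equation}

\emph{Step 4. A common test function.} Let $f=(U+V)/2$, so that $\{f=U\}=\{f=V\}=K$. For large $i$ put
\[
\phi_i=J_{1/i}(f-\kappa/i),\qquad h_i=\kappa+i(\phi_i-f).
\]
By Proposition~\ref{pr:res} these pairs are admissible, and $\phi_i\to f$ uniformly.

Suppose that $\phi_i(\hat w)\le f(\hat w)$ for infinitely many $i$. For these $i$, every maximum point $w_i$ of $U-\phi_i$ satisfies
\[
(f-\phi_i)(w_i)\ge(U-\phi_i)(w_i)\ge(U-\phi_i)(\hat w)\ge0 .
\]
Hence $h_i(w_i)\le\kappa(w_i)$. Then \eqref{tested} gives $F(P(w),\kappa(w))\le-\tau_1$ at some $w\in K$, which contradicts \eqref{between}.

Otherwise $\phi_i(\hat w)\ge f(\hat w)$ for all large $i$. In the same way, $h_i\ge\kappa$ at every minimum point of $V-\phi_i$. We obtain $F(P(w),\kappa(w))\ge-\tau_2$ at some $w\in K$, which again contradicts \eqref{between}.
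\end{proof}

To deduce Theorem~\ref{th:comp} in (A) and (C), decrease $T$ slightly, so that $u$ and $v$ are semicontinuous on $\cl Q$ and ordered on $\cl\Sigma$. Let $\la,\e\to0$ in Lemma~\ref{le:kernel}. Then $G\to0$ locally uniformly, so $\psi\to\infty$ uniformly outside each neighborhood of the origin. Since $\psi\ge0$, the second supremum in Proposition~\ref{pr:two} has nonpositive upper limit. Taking $x=y$ gives $u\le v$.

\subsection{Smooth domains}

Consider setting (B), and suppose that $u>v$ somewhere. Let
\[
\Phi(x,y,t,s)=u(x,t)-v(y,s)-S(t,s),\qquad M=\max_{x,t,s}\Phi(x,x,t,s).
\]
For $\gamma$ and then $\sigma$ small, $M$ is attained at some $(\hat x,\hat t,\hat s)$ with $\hat t,\hat s>0$. We add $(t-\hat t)^2+(s-\hat s)^2$ to $S$, so that $M$ is attained only at these times. Define $\tau_1>\tau_2$ as before.

\medskip\noindent
\emph{Case I: there is $r>0$ such that $\Phi\le M$ whenever $|x-y|\le r$.}
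Put
\begin{align*}
g_1(t)&=M+v(\hat x,\hat s)+S(t,\hat s),&U&=\{u(\cdot,\hat t)\ge g_1(\hat t)\},\\
g_2(s)&=u(\hat x,\hat t)-M-S(\hat t,s),&V&=\{v(\cdot,\hat s)\le g_2(\hat s)\}.
\end{align*}
Then $g_1(\hat t)=u(\hat x,\hat t)$ and $g_2(\hat s)=v(\hat x,\hat s)$, so $\hat x\in U\cap V$. The assumption of this case gives
\begin{equation}\label{flat}
u(x,t)\le g_1(t)\ \text{ if }\dist(x,V)\le r,\qquad v(y,s)\ge g_2(s)\ \text{ if }\dist(y,U)\le r .
\end{equation}
Let $f=\dist(\cdot,V)-\dist(\cdot,U)$. Choose $a$ so small that $\phi=J_af$ satisfies $|\phi-f|<r/2$, and put $h=(\phi-f)/a$.

If $x$ minimizes $\phi|_U$, then $\phi(x)\le\phi(\hat x)$, while $f(x)=\dist(x,V)\ge0=f(\hat x)$. It follows that $\dist(x,V)<r$ and $h(x)\le h(\hat x)$. By \eqref{flat} the faceted test applies, and it yields $\tau_1+F(0,h(\hat x))\le0$.

Similarly, each maximum point $y$ of $\phi|_V$ has $\dist(y,U)<r$ and $h(y)\ge h(\hat x)$. Hence $\tau_2+F(0,h(\hat x))\ge0$. This contradicts $\tau_1>\tau_2$.

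\medskip\noindent
\emph{Case II: $\Phi>M$ at points with $|x-y|$ arbitrarily small.}
Fix $-\tau_1<\alpha<\beta<-\tau_2$ and write $N=N_{\alpha,\beta}$. Take $d$, $r_0$, $C_0$ from Lemma~\ref{le:dist}. Along points with $\Phi\ge M$ and $d\to0$, semicontinuity gives $(t,s)\to(\hat t,\hat s)$. So there is $r_2\in(0,r_0]$ with $N(C_0r_2)>0$ such that
\begin{equation}\label{times}
t,s>0,\quad-S_t\le\alpha,\quad S_s\ge\beta\qquad\text{wherever }\Phi\ge M\text{ and }d\le r_2 .
\end{equation}

By \eqref{osgood} and the monotonicity of $N$, there are $r_1\in(0,r_2)$ and a smooth function $\theta$ on $[0,r_2]$ with
\[
\theta(0)=0,\qquad0<C_0\theta'(r)<N(C_0r)\ \text{ for }r>0,\qquad\int_{r_1}^{r_2}\theta'\,dr>\sup\Phi-M .
\]
Pick a point with $d\le r_1/2$ and $\Phi>M$. By decreasing $\theta'$ on $[0,r_1]$ we can arrange that $\Phi-\theta(d)>M$ at that point. The maximum of $\Phi-\theta(d)$ over $\{d\le r_2\}$ is then attained at a point where $0<d<r_2$ and \eqref{times} applies.

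At this point put $\ell=\theta'(d)$, $p=\ell\nabla_xd$ and $q=-\ell\nabla_yd$. Apply the theorem on sums \cite[Theorem~3.2]{CIL} in the variables $(x,t)$ and $(y,s)$. It gives a limiting superjet of $u$ with first derivatives $(p,S_t)$ and a limiting subjet of $v$ with first derivatives $(q,-S_s)$, whose spatial Hessians satisfy
\[
\diag(X,-Y)\le\ell(\nabla^2d+d\,I)+\theta''(d)\,\nabla d\otimes\nabla d .
\]
By Lemma~\ref{le:dist}(a), $p$ and $q$ are nonzero and the boundary inequalities are strict. The conventional tests therefore extend to these limiting jets. With $\xi=\tr(\nabla^2W(p)X)$ and $\eta=\tr(\nabla^2W(q)Y)$, they give $F(p,\xi)\le\alpha$ and $F(q,\eta)\ge\beta$.

Lemma~\ref{le:dist} also gives $\eta\ge\xi-C_0d$ and $|p-q|\le C_0d|p|$. By the definition of $N$,
\[
N(C_0d)\le|p|\le C_0\theta'(d),
\]
contrary to the choice of $\theta$. Theorem~\ref{th:comp} is proved.\qed

\begin{example}\label{ex:osgood}
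If $F$ is independent of $p$, the sets $\{F\le\alpha\}$ and $\{F\ge\beta\}$ are disjoint closed intervals of $\R$. So $N_{\alpha,\beta}(r)=\infty$ for small $r$. If $F$ is Lipschitz with constant $L$, then $N_{\alpha,\beta}(r)\ge(\beta-\alpha)/(Lr)-1$.

For \eqref{mob} we have
\[
F(q,\xi-r)=\frac{\mu(|q|)}{\mu(|p|)}\bigl(F(p,\xi)+r\mu(|p|)\bigr),
\]
and the quotient is $1+O(r)$ when $|q-p|\le r|p|$. Let $\e=(\beta-\alpha)/2$. For $r$ below some $r_*>0$, it follows that $N_{\alpha,\beta}(r)$ is at least the length of $\{s:\mu(s)\le\e/r\}$. By Fubini's theorem,
\[
\int_0^{r_*}N_{\alpha,\beta}\,dr\ge\int_0^\infty\min\{r_*,\e/\mu(s)\}\,ds ,
\]
which is infinite if $\int_0^\infty ds/\mu=\infty$.
\end{example}

\section{Existence of solutions by stability}\label{sec:exist}

\subsection{Stability}

For uniformly bounded functions $u_m$ on $\cl\Omega_m\times[0,T)$ and $(x,t)\in Q$, let $\cl u(x,t)$ be the largest value of $\limsup_m u_m(x_m,t_m)$ over sequences $(x_m,t_m)\to(x,t)$. Define $\underline u$ symmetrically.

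\begin{theorem}[Stability]\label{th:stab}
If the $u_m$ are subsolutions of the regularized problems, then $\cl u$ is a viscosity subsolution. If they are supersolutions, then $\underline u$ is a viscosity supersolution.
\end{theorem}

We first approximate the kernels.

\begin{lemma}\label{le:kerapp}
Let $\psi$ be a kernel with parameter $\la$. For large $m$ there are smooth $m$-compatible functions $\psi_m$ such that $L_m\psi_m\le n/\la$ and $\psi_m\to\psi$ in $C^1_{\rm loc}(\Rn)$.
\end{lemma}

\begin{proof}
If $j=0$, let $j_m=0$. Otherwise fix $\delta>0$. For large $m$, condition \eqref{kernel} holds for $(W_m,D_m)$ in the range $\delta\le|p|\le1/\delta$, because a limit of violations would violate it for $(W,D)$. It therefore holds in the range $\delta_m\le|p|\le1/\delta_m$ for some sequence $\delta_m\to0$. Define $j_m(0)=0$ and
\[
j_m'(r)=\int j'\bigl((r-\delta_ms)_+\bigr)\eta(s)\,ds,
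\]
where $\eta$ is a smooth probability density supported in $(1,2)$. Then $j_m$ is smooth and convex, it vanishes on $[0,\delta_m]$, and $0\le j_m'\le j'$.

Let $G_m(p)=\la(W_m+W_m^2)(p)+j_m(|p|)$ and $\psi_m=G_m^*$. The convex functions $G_m$ converge locally uniformly to the superlinear function $G$. So the maximum point $\nabla\psi_m(z)$ of $p\cdot z-G_m(p)$ stays bounded for bounded $z$. Since $p\cdot z-G(p)$ has a unique maximum point, $\psi_m\to\psi$ in $C^1_{\rm loc}$. From $\nabla^2G_m\ge\la\nabla^2W_m$ and $\nabla^2\psi_m=(\nabla^2G_m(\nabla\psi_m))^{-1}$ we get $L_m\psi_m\le n/\la$.

Finally, let $x,y\in\cl D_m$ and $p=\nabla\psi_m(x-y)$. Then
\[
x-y=\la(1+2W_m(p))\nabla W_m(p)+j_m'(|p|)\,p/|p| ,
\]
where the last term is zero for $p=0$. If that term vanishes, \eqref{compat} is clear. If not, then $\delta_m\le|p|\le1/\delta_m$ for large $m$. Taking the scalar product with $p/|p|$ gives $|x-y|\ge\la W_m(p)/|p|$. Hence $|(x-y)\cdot\nu_m(z)|>j'(|p|)\ge j_m'(|p|)$ for $z\in\{x,y\}\cap\partial D_m$, and \eqref{compat} follows.
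\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
By symmetry it suffices to treat subsolutions.

\emph{Kernel test.} Take $\psi,\phi,h,g,I$ as in Definition~\ref{def:visc}, with $\psi_m$ from Lemma~\ref{le:kerapp} and $\phi_m$ from \eqref{approx}. Let $(x_m,w_m,t_m)$ maximize
\[
u_m(x,t)-\psi_m(x-w)-\phi_m(w)-g(t)\qquad\text{on }\cl\Omega_m\times\cl D_m\times I .
\]
Pass to a subsequence along which $u_m$ realizes $\cl u$ at one maximum point of \eqref{triple}, taken with $u=\cl u$. A further subsequence of $(x_m,w_m,t_m)$ then converges to a possibly different maximum point of \eqref{triple}. So for large $m$, the time $t_m$ is interior to $I$, and $x_m\in\Omega$ in setting (C).

Let $p_m=\nabla\psi_m(x_m-w_m)$. Up to additive constants, two functions touch $u_m$ from above at $(x_m,t_m)$. One is $\psi_m(\cdot-w_m)+g$. The other is $\chi+g$, with $\chi$ from Lemma~\ref{le:contact}. Both have gradient $p_m$, and $B_m(x_m,p_m)\ge0$ if $x_m\in\partial D_m$. The value of $L_m$ is at most $n/\la$ for the first function and equals $L_m\phi_m(w_m)$ for the second. By Remark~\ref{re:nonstrict},
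\[
g'(t_m)+F\bigl(p_m,\min\{L_m\phi_m(w_m),n/\la\}\bigr)\le0 .
\]
Letting $m\to\infty$ gives the required inequality.

\emph{Conventional test in \textup{(B)}.} The usual argument \cite[Section~6]{CIL} applies, because $W_m\to W$ in $C^2_{\rm loc}(\Rn\setminus\{0\})$.

\emph{Faceted test.} Take $\phi,h,g,U,Z$ as in Definition~\ref{def:visc}. Let $\mathcal N\subset\cl\Omega\times(0,T)$ be a compact neighborhood of $Z\times\{\hat t\}$ on which $\cl u\le g$. Add $(t-\hat t)^2$ to $g$. Since $\cl u=g$ on $Z\times\{\hat t\}$, every maximum point of $\cl u-g-\e\phi$ on $\mathcal N$ satisfies
\[
0\ge\cl u-g\ge\e\bigl(\phi-\min_U\phi\bigr).
\]
As $\e\downarrow0$, every limit of such points has $\cl u\ge g$ and $\phi\le\min_U\phi$, so it lies in $Z\times\{\hat t\}$. For small $\e$, all the maximum points are therefore in the relative interior of $\mathcal N$.

By homogeneity of $W$, the pair $(\e\phi,h)$ is admissible. Let $\phi_m$ be its approximation \eqref{approx} with $a=\e$. Proposition~\ref{pr:res}(a) gives $|\nabla\phi_m|\le C\e$, with $C$ independent of $\e$ and $m$. Test $u_m$ with $\phi_m+g$, using Remark~\ref{re:nonstrict}, and let $m\to\infty$ along a subsequence as above. We obtain a maximum point $(x_\e,t_\e)$ of $\cl u-g-\e\phi$ and a vector $p_\e$ with
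\[
|p_\e|\le C\e,\qquad g'(t_\e)+F(p_\e,h(x_\e))\le0 .
\]
Letting $\e\to0$ gives $g'(\hat t)+F(0,\max_Zh)\le0$.
\end{proof}

\subsection{Existence}

Extend $u_0$ continuously to $\Rn$. By a solution of the regularized problem we mean a bounded function whose upper and lower semicontinuous envelopes are a subsolution and a supersolution, both equal to $u_0$ on $\Sigma$. Here $\Sigma$ refers to $\Omega_m$. We will not need uniqueness for this problem.

\begin{proof}[Proof of Theorems~\ref{thA}, \ref{thB} and \ref{thC}]
Uniqueness follows from Theorem~\ref{th:comp}.

\emph{Step 1. Barriers.} Let $\mathcal S_m$ be the set of subsolutions $w$ of the regularized problem with $w\le u_0$ on $\Sigma$. Each $w\in\mathcal S_m$ lies below every classical supersolution $b$ with $b\ge u_0$ on $\Sigma$. This follows by testing with $b+\gamma/(T-t)$ and using Remark~\ref{re:nonstrict}.

Given $\e>0$, choose a smooth Lipschitz function $f$ with $|f-u_0|\le\e$ on all $\cl D_m$. By Proposition~\ref{pr:res}, there is $a$ such that $|f_{a,m}-f|\le\e$ for all $m$. Moreover, $\nabla f_{a,m}$ and $L_mf_{a,m}$ are bounded uniformly in $m$. For a large $C_\e$ independent of $m$, the functions
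\[
f_{a,m}\pm(2\e+C_\e t)
\]
are thus a classical supersolution and subsolution, and they enclose $u_0$ on $\Sigma$.

The Dirichlet problem also requires lateral barriers. In case (a) of Theorem~\ref{thC}, let $x_0\in\partial\Omega$ have an outer normal $\nu$. The affine functions
\[
u_0(x_0)\pm\bigl(\e+A(x_0-x)\cdot\nu\bigr)
\]
solve every regularized equation. By strict convexity they enclose $u_0$ on $\cl\Omega$ for large $A$.

In case (b), use \eqref{std} and let $\delta=\dist(\cdot,\partial\Omega)$. On some collar $\{\delta\le r\}$, the function $\delta$ is smooth and $\Delta\delta<-\kappa$. Let $b=f+\e+A\delta$. As $A\to\infty$,
\[
\divo\frac{\nabla b}{(|\nabla b|^2+m^{-2})^{1/2}}\to\Delta\delta
\]
uniformly on the collar and in $m$, and eventually $\Delta b\le0$. So for large $A$ we have $L_mb\le-\kappa$, and $b$ is a supersolution on the collar. For large $A$ it also exceeds $\max_{\cl\Omega}|u_0|+T|F(0,0)|$ where $\delta\ge r$. Hence it lies above every $w\in\mathcal S_m$. Symmetrically,
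\[
\max\bigl\{f-\e-A\delta,\ -\max_{\cl\Omega}|u_0|-t|F(0,0)|\bigr\}\in\mathcal S_m .
\]

\emph{Step 2. Passage to the limit.} All the lower barriers belong to $\mathcal S_m$. By Perron's method \cite[Sections~4 and~7]{CIL}, $\sup\mathcal S_m$ is a solution of the regularized problem.

Let $u_m$ be any sequence of such solutions. They lie between the barriers. So they are uniformly bounded, and $\cl u=\underline u=u_0$ on $\Sigma$. Theorems~\ref{th:stab} and~\ref{th:comp} give $\cl u\le\underline u$. Thus $u_m$ converges locally uniformly on $Q$ to a continuous function $u$, which is a subsolution and a supersolution. By comparison, the functions obtained for different $T$ agree.

\emph{Step 3. The Lipschitz bound in \textup{(A)}.} Let $k>\|W(\nabla u_0)\|_\infty$, and let $s_k$ be the support function of the compact convex set $\{W\le k\}$. Since $\Omega$ is convex, $u_0(x)-u_0(y)\le s_k(x-y)$. For a kernel $\psi=G^*$ we have
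\[
s_k(z)\le2\psi(z/2)+2\max_{\{W\le k\}}G .
\]
Apply Proposition~\ref{pr:two} with $v=u$ and the kernels of Lemma~\ref{le:kernel}, and let $\e\to0$. This gives
\[
u(x,t)-u(y,t)\le\sup_p\Bigl[p\cdot(x-y)-2\la\bigl(W(p)+W(p)^2-k-k^2\bigr)\Bigr]\qquad\text{for all }\la>0 .
\]
Since $W(0)<k$, Lagrange duality shows that the infimum of the right-hand side over $\la$ is $s_k(x-y)$. So $u(\cdot,t)$ is Lipschitz, and $W(\nabla u(\cdot,t))\le k$ almost everywhere.
\end{proof}

\begin{remark}
When both (A) and (B) apply, the two definitions give the same solution, since it is the limit of the same sequence $u_m$. For the same reason, the solutions constructed in Theorem~\ref{thC} do not depend on the ball $D$.
\end{remark}

\section{Counterexamples}\label{sec:counter}

Parts (a)--(d) of Theorem~\ref{thD} rest on a barrier that lifts the solution at unit speed on one side of a hypersurface $\{\zeta=0\}$. In this section $W$ is positively one-homogeneous, and $L\zeta:=\divo\nabla W(\nabla\zeta)$.

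\begin{lemma}\label{le:barrier}
Let $\Gamma\subset R\subset\cl\Omega$ be compact sets. Let $\zeta$ be smooth near $R$ and nonnegative on $R$, and put $R^+=R\cap\{\zeta>0\}$. Assume that $R^+\setminus\Gamma$ is relatively open in $\cl\Omega$. Let $\Theta\in C([0,\infty))\cap C^2((0,\infty))$ satisfy $\Theta(0)=0$ and $\Theta'>0$. Suppose that at each point of $R^+$, $W$ is $C^2$ near $\nabla\zeta$ and
\begin{equation}\label{lift}
F(s\nabla\zeta,L\zeta)\le-1\qquad\text{for all }s\ge\Theta'(\zeta).
\end{equation}
For the Neumann problem, suppose that $\nabla W(\nabla\zeta)\cdot\nu<0$ on $R^+\cap\partial\Omega$; equality is allowed if $W(p)=|p|$. For the Dirichlet problem, suppose that $R^+\subset\Omega$.

Let $v$ be continuous and pass the conventional test for supersolutions. If $v(\cdot,0)\ge\Theta(\zeta)$ on $R$, with strict inequality on $\Gamma$, then $v(\cdot,t)\ge t$ on the closure of $R^+$ for all small $t$.
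\end{lemma}

\begin{proof}
Choose $t_0>0$ with $v>t+\Theta(\zeta)$ on $\Gamma\times[0,t_0]$. For $\e>0$ let
\[
\vp=t+\Theta(\zeta)-\frac\e\zeta-\frac\e{t_0-t}\qquad\text{on }R^+\times[0,t_0).
\]
If $v-\vp$ were negative somewhere, it would have a minimum at a point with $t>0$ and $x\in R^+\setminus\Gamma$. There $\vp_t<1$, $\nabla\vp=s\nabla\zeta$ with $s\ge\Theta'(\zeta)$, and $L\vp=L\zeta$. The conventional test, with Remark~\ref{re:nonstrict}, contradicts \eqref{lift}. So $v\ge\vp$, and we let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
In (a)--(c), $W$ is even and $F$ is odd. So if $u$ passes the conventional tests, then $-u$ does as well. In each case we construct data for Lemma~\ref{le:barrier} such that
\[
R\subset\{0\le x_1\le r\},\qquad\Gamma=R\cap\{x_1=r\},\qquad\zeta=0\text{ on }R\cap\{x_1=0\},\qquad0\in\cl{R^+}.
\]
The same construction with the $x_1$-axis reversed gives $\tilde R,\tilde\zeta,\tilde\Theta$. Let $u_0$ be a continuous function equal to $x_1+\Theta(\zeta)$ on $R$ and to $x_1-\tilde\Theta(\tilde\zeta)$ on $\tilde R$. The lemma, applied to $u$ and $-u$, gives $t\le u(0,t)\le-t$ for small $t$, which is absurd.

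\medskip
(a) A smooth nonconvex domain has a boundary point with a negative principal curvature. Choose coordinates $x=(x_1,x'',x_n)$ centered there, so that locally $\Omega=\{x_n>\omega(x_1,x'')\}$ with $\nabla\omega(0)=0$. We may assume that $e_1$ is an eigenvector of $\nabla^2\omega(0)$ for its smallest eigenvalue $-k<0$. Take $e=e_n$ and set
\[
\delta=x_n-\omega,\qquad Z=x_1^2+Ax_1^3-|x''|^2,\qquad\zeta=Z-x_1^3\delta-\delta^2 .
\]
Let $R$ be the set of points near $0$ with $0\le x_1\le r$, $\delta\ge0$ and $\zeta\ge0$, where $r\le\min\{1,1/A\}$. On $R$ we have $|x''|^2+\delta^2+\zeta\le2x_1^2$ and $Z\ge0$. Taylor expansion of $\nabla\omega$ gives
\[
\nabla\omega\cdot\nabla Z\le-2kZ-kAx_1^3+C_1x_1^3\qquad\text{on }R,
\]
with $C_1$ independent of $A$. Fix $A=(C_1+2)/k$, and then take $r$ small. The outer normal is a positive multiple of $(\nabla\omega,-1)$, and on $R\cap\partial\Omega$
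\[
\nabla\zeta\cdot(\nabla\omega,-1)=\nabla\omega\cdot\nabla Z+x_1^3(1+|\nabla\omega|^2)\le0 .
\]
On $R^+$ we have $x_1>0$, $\partial_1\zeta\ge x_1$ and $\partial_n\zeta\le-x_1^3$, and so $|L\zeta|\le C/x_1$. Therefore
\[
F(s\nabla\zeta,L\zeta)\le\frac{C-s^5x_1^8}{x_1}\le\frac{C-s^5\zeta^4/16}{x_1}.
\]
Thus \eqref{lift} holds with $\Theta(\zeta)=C_2\zeta^{1/5}$ for large $C_2$.

\medskip
(b) Write $x=(x_1,x')$. Let $\Omega$ be a smooth bounded domain that coincides with $\{|x'|<\frac12e^{x_1^2/2}\}$ in the slab $|x_1|<1$. Put $\zeta=x_1e^{|x'|^2/2}$ and $R=\cl\Omega\cap\{0\le x_1\le\frac12\}$. Then $|\nabla\zeta|\ge1$, and $\nabla\zeta$ is parallel to $(1,x_1x')$, which is tangent to $\partial\Omega$. With $\omega=(1+x_1^2|x'|^2)^{1/2}$,
\[
L\zeta=\frac{x_1}\omega\Bigl(n-1-\frac{|x'|^2(1+x_1^2)}{\omega^2}\Bigr)\ge\frac\zeta4\qquad\text{on }R .
\]
Let $l(z)$ be the length of $\{s\ge0:\mu(s)<4/z\}$. This function is nonincreasing, and $\int_0^\infty l\,dz=4\int_0^\infty ds/\mu<\infty$. So it has a smooth positive majorant $\Theta'$ that is integrable near $0$. For $s\ge\Theta'(\zeta)$ we have $\mu(s|\nabla\zeta|)L\zeta\ge1$, which is \eqref{lift}.

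\medskip
(c) Let $\Omega$ coincide with $\{x_2>-x_1^2\}$ near $0$. Take
\[
\zeta=2x_1-x_2,\qquad R=\{0\le x_1\le r,\ -x_1^2\le x_2\le2x_1\},\qquad\Theta(\zeta)=\zeta .
\]
Near $\nabla\zeta=(2,-1)$ we have $W(p)=p_1$. Hence $L\zeta=0$ and $F(s\nabla\zeta,0)=-s$. The outer normal is a positive multiple of $(-2x_1,-1)$, so $\nabla W(\nabla\zeta)\cdot\nu<0$ on $R^+\cap\partial\Omega$.

\medskip
(d) Replacing $u$ by $-u$, we may assume that $c\ge0$. Choose $x_0\in\partial\Omega$ with $H(x_0)<c$. Let $\zeta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Put $R=\cl\Omega\cap\cl B_r(x_0)$ and $\Gamma=R\cap\partial B_r(x_0)$. For small $r$ there is $\eta>0$ with $L\zeta+c\ge\eta$ on $R$. Thus \eqref{lift} holds with $\Theta(\zeta)=\zeta/\eta$. For $u_0=\Theta(\zeta)+|x-x_0|$ the lemma gives $u(x_0,t)\ge t$ for small $t$, contrary to \eqref{dir}.

\medskip
It remains to prove the last assertion. Let $\Omega\subset\{x_2>0\}$ be a smooth bounded convex domain containing $(-4,4)\times(0,2)$. Take $\Omega_m=\Omega$, $F(p,\xi)=p_2$ and $u_0=x_1$. With a mollifier $\eta_m$ supported in $B_{1/(8m)}(0)$, put
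\[
W_m^\pm(p)=\bigl((W-m^{-1})_+*\eta_m\bigr)(p)+m^{-1}\bigl(p_1^2+(p_2\mp p_1/2)^2\bigr).
\]
Both sequences are regularizations. The $p_2$-derivative of $(W-m^{-1})_+$ vanishes where $|p_2|<\max\{|p_1|,m^{-1}\}$. So $\partial_2W_m^\pm=0$ on the line $p_2=\pm p_1/2$. By strict convexity, $\partial_2W_m^\pm$ has the sign of $p_2\mp p_1/2$.

On the region $\{|x_1|\le3,\ 0\le x_2\le t+1,\ 0\le t<\frac12\}$, put $s=t-x_2$ and
\[
k(x_1,s)=(|x_1|+s-1)_+^3+(-s)_+^3,\qquad b^\pm=x_1\mp s/2\pm Ak .
\]
These functions are $C^2$ and solve $b_t+b_{x_2}=0$. At $t=0$ we have $b^-\le u_0\le b^+$. On $x_2=0$ we have $k_s=|k_{x_1}|$, and hence
\[
\pm\bigl(b^\pm_{x_2}\mp b^\pm_{x_1}/2\bigr)=-A\bigl(k_s\pm k_{x_1}/2\bigr)\le0 .
\]
So $b^+$ satisfies the boundary inequality of a supersolution for $W_m^+$, and $b^-$ satisfies that of a subsolution for $W_m^-$.

The solutions $u_m^\pm$ of the regularized problems are bounded by $\max_{\cl\Omega}|u_0|$, and $k\ge1$ where $|x_1|=3$ or $x_2=t+1$. For large $A$, testing as in Step 1 of the existence proof gives $u_m^+\le b^+$ and $u_m^-\ge b^-$ on the region. Consequently,
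\[
u_m^--u_m^+\ge t-x_2\qquad\text{for }|x_1|\le\tfrac12,\quad0\le x_2\le t<\tfrac12,
\]
for every $m$. The two sequences therefore have no common limit.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACM} F.~Andreu-Vaillo, V.~Caselles and J.~M.~Maz\'on, \emph{Parabolic quasilinear equations minimizing linear growth functionals}, Birkh\"auser, 2004.

\bibitem{AC} B.~Andrews and J.~Clutterbuck, Time-interior gradient estimates for quasilinear parabolic equations, \emph{Indiana Univ. Math. J.} 58 (2009).

\bibitem{Barles} G.~Barles, Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications, \emph{J. Differential Equations} 154 (1999).

\bibitem{CMNP} A.~Chambolle, M.~Morini, M.~Novaga and M.~Ponsiglione, Existence and uniqueness for anisotropic and crystalline mean curvature flows, \emph{J. Amer. Math. Soc.} 32 (2019).

\bibitem{CMP} A.~Chambolle, M.~Morini and M.~Ponsiglione, Existence and uniqueness for a crystalline mean curvature flow, \emph{Comm. Pure Appl. Math.} 70 (2017).

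\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{Evans} L.~C.~Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989).

\bibitem{FK} J.~Feng and T.~G.~Kurtz, \emph{Large deviations for stochastic processes}, Amer. Math. Soc., 2006.

\bibitem{GG} M.-H.~Giga and Y.~Giga, Evolving graphs by singular weighted curvature, \emph{Arch. Rational Mech. Anal.} 141 (1998).

\bibitem{GGP} M.-H.~Giga, Y.~Giga and N.~Po\v{z}\'ar, Periodic total variation flow of non-divergence type in $\Rn$, \emph{J. Math. Pures Appl.} 102 (2014); arXiv:1302.0618.

\bibitem{GGP2} M.-H.~Giga, Y.~Giga and N.~Po\v{z}\'ar, Anisotropic total variation flow of non-divergence type on a higher dimensional torus, \emph{Adv. Math. Sci. Appl.} 23 (2013); arXiv:1305.5904.

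\bibitem{GP1} Y.~Giga and N.~Po\v{z}\'ar, A level set crystalline mean curvature flow of surfaces, \emph{Adv. Differential Equations} 21 (2016).

\bibitem{GP2} Y.~Giga and N.~Po\v{z}\'ar, Approximation of general facets by regular facets with respect to anisotropic total variation energies and its application to crystalline mean curvature flow, \emph{Comm. Pure Appl. Math.} 71 (2018).

\bibitem{GP3} Y.~Giga and N.~Po\v{z}\'ar, Viscosity solutions for the crystalline mean curvature flow with a nonuniform driving force term, arXiv:2006.04375.

\bibitem{GS} Y.~Giga and M.-H.~Sato, Neumann problem for singular degenerate parabolic equations, \emph{Differential Integral Equations} 6 (1993).

\bibitem{IS} H.~Ishii and M.-H.~Sato, Nonlinear oblique derivative problems for singular degenerate parabolic equations on a general domain, \emph{Nonlinear Anal.} 57 (2004).

\bibitem{JKMT} J.~Jang, D.~Kwon, H.~Mitake and H.~V.~Tran, Level-set forced mean curvature flow with the Neumann boundary condition, arXiv:2108.01244.

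\bibitem{LU} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem{Lieb} G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988).

\bibitem{Mercier} G.~Mercier, Continuity results for TV-minimizers, arXiv:1605.09655.

\bibitem{Moll} J.~S.~Moll, The anisotropic total variation flow, \emph{Math. Ann.} 332 (2005).

\bibitem{Porretta} A.~Porretta, On the regularity of the total variation minimizers, arXiv:1909.01695.

\bibitem{Sato} M.-H.~Sato, Interface evolution with Neumann boundary condition, \emph{Adv. Math. Sci. Appl.} 4 (1994).

\bibitem{Serrin} J.~Serrin, The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables, \emph{Philos. Trans. Roy. Soc. London Ser. A} 264 (1969).

\bibitem{SZ} P.~Sternberg and W.~P.~Ziemer, Generalized motion by curvature with a Dirichlet condition, \emph{J. Differential Equations} 114 (1994).

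\end{thebibliography}

\end{document}
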